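\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Cohen}{{\mathbb C}}
\newcommand{\forces}{\Vdash}
\newcommand{\ZFC}{{\mathsf{ZFC}}}
\newcommand{\CH}{{\mathsf{CH}}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\xp}{{\mathbf X}}
\newcommand{\PM}{{\mathbf{PM}}}
\newcommand{\UM}{{\mathbf{UM}}}
\newcommand{\Pp}{{\mathsf P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Perfectly meager sets and iterated Cohen forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bartoszy\'nski's theorem that, consistently,
all perfectly meager sets are universally meager. The model is the
countable support iteration of Cohen forcing.
\end{abstract}
\maketitle

\section{Introduction}

Let $\xp$ be a Polish space without isolated points. A set
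$X\subseteq\xp$ is {\em perfectly meager} ($X\in\PM$) when its trace on
each perfect set $P\subseteq \xp$ is meager relative to $P$. It is
{\em universally meager} ($X\in\UM$) when all subsets of $\xp$ that are
Borel isomorphic to $X$ are meager.

Marczewski's problem \cite{Mar} is to decide whether $\PM$ is closed
under products. The two classes behave differently in this respect.

\begin{theorem}[Rec{\l}aw \cite{Rec}]
Under $\CH$, the class $\PM$ is not closed under products.
\end{theorem}

\begin{theorem}[Zakrzewski \cite{Zak}]\label{zak}
If $X,Y\in\UM$, then $X\times Y\in\UM$.
\end{theorem}

The problem was shown to be independent of $\ZFC$ by the following
result, of which we give a new proof. Its second assertion follows from
the first by theorem \ref{zak}.

\begin{theorem}[Bartoszy\'nski \cite{Bar}]\label{goal}
If $\ZFC$ is consistent, then so is $\ZFC+\PM=\UM$. Hence products of
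perfectly meager sets are consistently perfectly meager.
\end{theorem}

Bartoszy\'nski derives the equality from a principle, Axiom $\Pp$
below, which he verifies in the Miller model by a fusion argument on
superperfect trees that builds on Judah and Shelah \cite{JS}. Burke and
Miller \cite{BM} obtained the same principle independently, by
oracle-cc forcing. Variants were proved by Elekes and Stepr\=ans
\cite{ES}, with another tree forcing, and by Elekes and P\'alfy
\cite{EP}, in the Miller model.

We show that it is enough to iterate Cohen forcing with countable
support. The compact set required by Axiom $\Pp$ is read off from
$\omega$ consecutive Cohen reals. The $n$-th of them copies a finite
block of a given real $x$, and this keeps $x$ inside the compact set
and outside the $n$-th of a given list of nowhere dense sets. The
resulting finite sequences together form a condition simply because the
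support may be infinite. So there are no trees and no fusion, and the
theorem that Miller forcing preserves nonmeager sets in an iterable way
is replaced by the product lemma. Like \cite{Bar}, we quote the general
preservation theorem for countable support iterations.

Axiom $\Pp$, the reduction in section \ref{zfc} and the reflection to
an intermediate model are taken from \cite{Bar}. So is the idea of
forcing a real that is Cohen over a countable model to lie below a
generic function; our good pairs are adapted from those used there. The
recursion that defines our condition follows the usual proof that
properness is preserved at limits (see \cite{Gol}). The new ingredient
is that the limit stage can do the work of the Miller real.

\section{In $\ZFC$}\label{zfc}

A {\em Cantor set} is a homeomorphic copy of $2^\omega$. We will use the
standard fact that every nonempty Polish space without isolated points
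has a dense $G_\delta$ subset homeomorphic to $\omega^\omega$.

\begin{lemma}\label{inj}
If $X\notin\UM$, then $f^{-1}[X]$ is nonmeager for some continuous
injection $f:\omega^\omega\longrightarrow\xp$.
\end{lemma}
\begin{proof}
Take a Borel isomorphism from a nonmeager set $Y\subseteq\xp$ onto $X$.
Extend it and its inverse to Borel maps $f,g:\xp\longrightarrow\xp$
(\cite{Kec}, 12.2). Then $f$ is injective on the Borel set
$B=\{y: g(f(y))=y\}\supseteq Y$. Borel sets have the Baire property and
Borel maps are continuous on comeager sets, so there is a $G_\delta$ set
$H\subseteq B$, dense in an open set, such that $B\setminus H$ is meager
and $f\rest H$ is continuous. After discarding another meager set, $H$
is homeomorphic to $\omega^\omega$. The set $Y\cap H$ is nonmeager in
$\xp$, hence in $H$, and $f$ maps it into $X$.
\end{proof}

\begin{definition}
Axiom $\Pp$ says that whenever $X\subseteq\omega^\omega$ is nonmeager,
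$X\cap K$ is nonmeager in $K$ for some Cantor set
$K\subseteq\omega^\omega$.
\end{definition}

\begin{theorem}[\cite{Bar}]\label{red}
Axiom $\Pp$ implies $\PM=\UM$.
\end{theorem}
\begin{proof}
Let $X\notin\UM$, take $f$ from lemma \ref{inj}, and let $K$ be a Cantor
set in which $f^{-1}[X]$ is nonmeager. By compactness $f\rest K$ is a
homeomorphism, so $X$ is nonmeager in the perfect set $f[K]$. Thus
$X\notin\PM$.

The converse does not need the axiom. If $X$ is nonmeager in a perfect
set $P$, take copies of $\omega^\omega$ that are comeager in $P$ and in
$\xp$, respectively, and have uncountable complements. A homeomorphism
from the first onto the second extends to a Borel automorphism of $\xp$,
which sends $X$ to a nonmeager set.
\end{proof}

\section{Forcing}

It remains to find a model of Axiom $\Pp$.

Let $\Cohen=\omega^{<\omega}$ be Cohen forcing, and for $s\in\Cohen$ let
$[s]=\{z\in\omega^\omega: s\subseteq z\}$. Let $\Cohen_\alpha$ be the
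countable support iteration of $\Cohen$ of length $\alpha$, where
$p\leq q$ means that $p$ is stronger. Given a generic filter $G$, write
$G_\alpha$ for its restriction to $\Cohen_\alpha$, $c_\alpha$ for the
Cohen real added at coordinate $\alpha$, and $\V_\alpha$ for
$\V[G_\alpha]$. Borel sets are reinterpreted in extensions by means of
their codes.

A condition in $\Cohen_\omega$ is an arbitrary sequence $p$ in which
each $p(n)$ is a $\Cohen_n$-name for a finite sequence. For $n<\omega$
the forcing $\Cohen_n$ has a countable dense subset. Also, for
$p\in\Cohen_\omega$,
\begin{equation}\label{limit}
\text{if $p\rest n\in G_n$ for all $n$, then $p\in G_\omega$,}
\end{equation}
because, $\Cohen$ being separative, a condition that forces the
hypothesis extends $p$.

We quote the following standard facts; see \cite{Gol} and \cite{BJ}.

\begin{theorem}\label{facts}
\begin{enumerate}
\item Assume $\CH$. Then $\Cohen_{\omega_2}$ is proper and
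$\aleph_2$-cc, and $\CH$ holds in $\V_\alpha$ for $\alpha<\omega_2$. If
$\alpha$ has cofinality $\omega_1$, every real of $\V_\alpha$ lies in
some $\V_\beta$ with $\beta<\alpha$.
\item $\V_{\alpha+\gamma}$ is a generic extension of $\V_\alpha$ by the
forcing $\Cohen_\gamma$ of $\V_\alpha$.
\item Nonmeager subsets of $2^\omega$ remain nonmeager after forcing
with $\Cohen_\gamma$. \qed
\end{enumerate}
\end{theorem}

Item (3) is a case of the preservation theorem in \cite{BJ}, section
6.3.C (see also \cite{KS}). Call a forcing $Q$ {\em Cohen-preserving} if
for every countable $N\prec{\mathbf H}(\chi)$ containing $Q$, every
$p\in Q\cap N$ and every Cohen real $x$ over $N$, some $N$-generic
$q\leq p$ forces that $x$ is Cohen over $N[G]$. The theorem states that
countable support iterations of such forcings preserve nonmeager sets.
A forcing with a countable dense subset is Cohen-preserving, with $q=p$,
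by the product lemma.

\begin{theorem}\label{model}
If $\V\models\CH$, then Axiom $\Pp$ holds in $\V_{\omega_2}$.
\end{theorem}

Given a nonmeager set in $\V_{\omega_2}$, we will find a nonmeager piece
of it in some $\V_\alpha$ (lemma \ref{reflect}). The next $\omega$ steps
add a Cantor set in which this piece is nonmeager (theorem \ref{step}),
and the later steps do not change that.

\begin{lemma}\label{reflect}
Assume $\CH$, and let $X\subseteq\omega^\omega$ be nonmeager in
$\V_{\omega_2}$. For some $\alpha<\omega_2$ there is a set
$Y\subseteq X$ that belongs to $\V_\alpha$ and is nonmeager there.
\end{lemma}
\begin{proof}
Fix a name $\dot X$ for $X$ that is forced to be nonmeager. For
$\beta<\omega_2$ let $\dot M_{\beta,\xi}$, $\xi<\omega_1$, be names
listing the meager $F_\sigma$ sets coded in $\V_\beta$, and let
$\dot x_{\beta,\xi}$ name a point of
$\dot X\setminus\dot M_{\beta,\xi}$. By the $\aleph_2$-cc we may take
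all the $\dot x_{\beta,\xi}$, $\xi<\omega_1$, to be
$\Cohen_{\varphi(\beta)}$-names for some $\varphi(\beta)<\omega_2$. Let
$\alpha<\omega_2$ have cofinality $\omega_1$ and be closed under
$\varphi$. Then $Y=\{x_{\beta,\xi}:\beta<\alpha,\ \xi<\omega_1\}$ is in
$\V_\alpha$. It is nonmeager there, since each meager set of $\V_\alpha$
is contained in some $M_{\beta,\xi}$ with $\beta<\alpha$.
\end{proof}

\begin{theorem}\label{step}
Let $X\subseteq\omega^\omega$ be a nonmeager set in $\V$. In $\V_\omega$
there is a Cantor set $K\subseteq\omega^\omega$ such that $X\cap K$ is
nonmeager in $K$.
\end{theorem}
\begin{proof}
Replacing $\omega^\omega$ by a suitable $[t]$, which is homeomorphic to
it, we may assume that $X$ is nonmeager in every nonempty open set. In
$\V_\omega$ consider the Cantor set
$$K=\{z\in\omega^\omega:\forall k\ \ z(k)\leq 1+c_0(k)+\dots+c_k(k)\}.$$
Towards a contradiction, let $p_0\in\Cohen_\omega$ force that
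$X\cap\dot K\subseteq\bigcup_n\dot F_n$, where each $\dot F_n$ names a
nowhere dense subset of $\dot K$.

Call a pair $(p,s)\in\Cohen_\omega\times\Cohen$ {\em $n$-good} if
\begin{enumerate}
\item[(a)] $n\leq|s|$ and $p\rest n\forces|p(n)|\leq|s|$,
\item[(b)] $p$ forces that $[s]$ meets $\dot K$ and misses $\dot F_i$
for all $i<n$.
\end{enumerate}
The point of (a) is that $c_n$ is still free from position $|s|$ on.

\begin{lemma}\label{dense}
Let $(p,s)$ be $n$-good, $a\leq p\rest n$ and $u\supseteq s$. There is
an $(n+1)$-good pair $(p',s')$ with $p'\leq p$, $p'\rest n\leq a$ and
$s'\supseteq u$.
\end{lemma}
\begin{proof}
Strengthen $p$ by replacing $p\rest n$ with $a$ and, using (a),
extending $p(n)$ so that it agrees with $u$ on the interval
$[|s|,|u|)$. Every $k$ in this interval is at least $n$, so $c_n(k)$
occurs in the bound on $z(k)$ in the definition of $K$. Together with
(b), this shows that the new condition forces
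$[u]\cap\dot K\neq\emptyset$.

As $\dot F_n$ is nowhere dense in $\dot K$, there are a still stronger
$p'$ and $v\supseteq u$ such that $p'$ forces $[v]$ to meet $\dot K$ and
miss $\dot F_n$. We may assume that $p'\rest(n+1)$ decides
$|p'(n+1)|$, say to be $\ell$. Let $s'$ be $v$ followed by $\ell+1$
zeros. Then $p'$ forces that $[s']$ meets $\dot K$, and $(p',s')$ is as
required.
\end{proof}

Let $s_0$ consist of $|p_0(0)|$ zeros, so that $(p_0,s_0)$ is $0$-good.
Take a countable $N\prec{\mathbf H}(\chi)$ containing $p_0$, $\dot K$
and $\langle\dot F_n:n\in\omega\rangle$. Since $X\cap[s_0]$ is
nonmeager, it contains a real $x$ that is Cohen over $N$.

\begin{lemma}\label{next}
Let $(p,s)\in N$ be $n$-good with $s\subseteq x$, and let
$G_n\subseteq\Cohen_n$ be generic over $\V$ with $p\rest n\in G_n$.
There is an $(n+1)$-good pair $(p',s')\in N$ with $p'\leq p$,
$s'\subseteq x$ and $p'\rest n\in G_n$.
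\end{lemma}
\begin{proof}
Since $\Cohen_n$ has a countable dense subset, $N[G_n]\cap\V=N$ and $x$
is Cohen over $N[G_n]$. The set
$$\{s':\exists p'\leq p\ \ (p',s')\text{ is $(n+1)$-good and }
p'\rest n\in G_n\}$$
belongs to $N[G_n]$. By lemma \ref{dense} and the genericity of $G_n$,
it contains an extension of every $u\supseteq s$. So it contains some
$s'\subseteq x$, and by elementarity there is a witness $p'$ in
$N[G_n]\cap\V=N$.
\end{proof}

Fix an enumeration of $N$ in $\V$. In $\V_\omega$, starting from
$(p_0,s_0)$ and for as long as $p_n\rest n\in G_n$, let
$(p_{n+1},s_{n+1})$ be the first pair that lemma \ref{next} provides for
$(p_n,s_n)$. Whether this pair is defined, and what it is, depends only
on $G_n$. Hence there is a $\Cohen_n$-name $q(n)$ for the finite
sequence $p_{n+1}(n)[G_n]$, taken to be empty if $p_{n+1}$ is undefined.
These names form a condition $q\in\Cohen_\omega$.

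Suppose that $q\in G_\omega$. Then the recursion never stops. Indeed, if
$p_n\rest n\in G_n$, then $p_{n+1}$ is defined and
$p_{n+1}\rest n\in G_n$; moreover
$p_{n+1}(n)[G_n]=q(n)[G_n]\subseteq c_n$, so
$p_{n+1}\rest(n+1)\in G_{n+1}$. As the conditions $p_n$ decrease,
\eqref{limit} shows that all of them are in $G_\omega$. By (a) and (b),
the sets $[s_n]$ form a neighborhood base at $x$, each of them meets the
closed set $K$, and $[s_{n+1}]$ misses $F_n$. Therefore
$$x\in (X\cap K)\setminus\bigcup_nF_n,$$
which is impossible since $p_0\in G_\omega$.
\end{proof}

\begin{proof}[Proof of theorem \ref{model}]
Let $X\subseteq\omega^\omega$ be nonmeager in $\V_{\omega_2}$, and take
$\alpha$ and $Y$ from lemma \ref{reflect}. By theorem \ref{facts}(2) and
theorem \ref{step} applied in $\V_\alpha$, the model
$\V_{\alpha+\omega}$ has a Cantor set $K$ in which $Y\cap K$ is
nonmeager. Identify $K$ with $2^\omega$ by a homeomorphism coded in
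$\V_{\alpha+\omega}$. By theorem \ref{facts}(2) and (3), $Y\cap K$ is
still nonmeager in $K$ in $\V_{\omega_2}$, and so is the larger set
$X\cap K$.
\end{proof}

Theorems \ref{red} and \ref{model} together prove theorem \ref{goal}.

\medskip

We end with two remarks, neither of which is needed above. First, the
supports matter. Adding $\aleph_2$ Cohen reals with finite support also
preserves nonmeager sets, but it produces a Luzin set, and a Luzin set
refutes Axiom $\Pp$.

Second, the same argument recovers Axiom $\Pp$ in the Miller model, once
one quotes that Miller forcing is Cohen-preserving (\cite{BJ}, sections
6.3 and 7.3). Let $c_n$ be the $n$-th Miller real, an increasing
function, and read $|p(n)|$ as the length of the stem of $p(n)$. Two
changes are needed. In lemma \ref{dense}, extend the stem of $p(n)$ by a
number larger than all entries of $u$; this forces $c_n(k)\geq u(k)$ for
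$|s|\leq k<|u|$. In the recursion, let $q(n)$ name an $N[G_n]$-generic
extension of $p_{n+1}(n)[G_n]$ that keeps $x$ Cohen over $N[G_{n+1}]$.
By induction, $q$ then forces the two facts with which the proof of
lemma \ref{next} begins.

\begin{thebibliography}{99}

\bibitem{Bar}
Tomek Bartoszy\'nski.
\newblock On perfectly meager sets.
\newblock {\em Proceedings of the American Mathematical Society},
130:1189--1195, 2002. arXiv:math/0004127.

\bibitem{BJ}
Tomek Bartoszy\'nski and Haim Judah.
\newblock {\em Set Theory: On the Structure of the Real Line}.
\newblock A K Peters, 1995.

\bibitem{BM}
Maxim R. Burke and Arnold W. Miller.
\newblock Models in which every nonmeager set is nonmeager in a nowhere
dense Cantor set.
\newblock {\em Canadian Journal of Mathematics}, 57:1139--1154, 2005.

\bibitem{EP}
M\'arton Elekes and M\'at\'e P\'alfy.
\newblock On various notions of universally Baire sets and reflection of
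non-Baire property in Cantor sets.
\newblock Preprint, arXiv:2610.36265, 2026.

\bibitem{ES}
M\'arton Elekes and Juris Stepr\=ans.
\newblock Haar null sets and the consistent reflection of
non-meagreness.
\newblock {\em Canadian Journal of Mathematics}, 66:303--322, 2014.

\bibitem{Gol}
Martin Goldstern.
\newblock Tools for your forcing construction.
\newblock In {\em Set Theory of the Reals}, Israel Mathematical
Conference Proceedings 6, pages 305--360, 1993.

\bibitem{JS}
Haim Judah and Saharon Shelah.
\newblock Killing Luzin and Sierpi\'nski sets.
\newblock {\em Proceedings of the American Mathematical Society},
120:917--920, 1994.

\bibitem{Kec}
Alexander S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
\newblock Springer, 1995.

\bibitem{KS}
Jakob Kellner and Saharon Shelah.
\newblock Preserving preservation.
\newblock {\em Journal of Symbolic Logic}, 70:914--945, 2005.

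\bibitem{Mar}
Edward Marczewski (Szpilrajn).
\newblock Probl\`eme 68.
\newblock {\em Fundamenta Mathematicae}, 25:579, 1935.

\bibitem{Rec}
Ireneusz Rec{\l}aw.
\newblock Products of perfectly meagre sets.
\newblock {\em Proceedings of the American Mathematical Society},
112:1029--1031, 1991.

\bibitem{Zak}
Piotr Zakrzewski.
\newblock Universally meager sets.
\newblock {\em Proceedings of the American Mathematical Society},
129:1793--1798, 2001.

\end{thebibliography}

\end{document}
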